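\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\Z{\mathbb Z}
\def\Soc{\mathrm{Soc}}
\def\Ret{\mathrm{Ret}}
\def\Aut{\mathrm{Aut}}

\title{Quasi-linear cycle sets of square-free order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the quasi-linear cycle sets of square-free order $n$. Each of them is given, in exactly one way, by a partial order on the prime divisors of $n$, a unit modulo $n$, and a family of functions on the elements supported on antichains. The multipermutation level is the height of the partial order. We obtain exact formulas for the number of these cycle sets and for the number of their isomorphism classes. For an arbitrary finite abelian group $A$, we also determine which multipermutation levels occur among the quasi-linear cycle sets on $A$.
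\end{abstract}
\maketitle

\section{Introduction}

A cycle set is a set with a binary operation whose left multiplications are bijective and which satisfies the identity
\begin{equation}\label{cycle}
(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z).
\end{equation}
Cycle sets were introduced by Rump \cite{Rump05}, who showed that the finite ones are equivalent to the finite involutive non-degenerate set-theoretic solutions of the Yang--Baxter equation. The study of set-theoretic solutions was proposed by Drinfel'd \cite{Dri}. One of its basic tools is the retraction of Etingof, Schedler and Soloviev \cite{ESS}, which identifies elements with the same left multiplication. If repeated retraction reduces a cycle set to a point, then the number of steps is called its multipermutation level. The relation between this level and the size of a solution was investigated by Gateva-Ivanova and Cameron \cite{GIC}.

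Gateva-Ivanova \cite{GI} conjectured that every finite cycle set satisfying $x\cdot x=x$ has finite multipermutation level. The conjecture was disproved by Vendramin \cite{Ven}, but its conclusion holds in several other classes. For example, Ced\'o and Okni\'nski \cite{CO} proved it for indecomposable cycle sets whose order is a square-free integer.

In his work on the retraction problem, Rump \cite{Rump16} introduced \textit{quasi-linear} cycle sets. These are the cycle sets of the form
$$x\cdot y=\tau(y-x)-\tau(-x),$$
where $\tau$ is a permutation of an abelian group $A$ fixing $0$. Every left multiplication fixes $0$, so such a cycle set is decomposable when $A\neq0$, and the theorem of Ced\'o and Okni\'nski does not apply. Rump asked whether every non-zero finite quasi-linear cycle set is retractable \cite[Problem 2]{Rump16}. Dietzel \cite{Die} recently proved that it is. Byott and Jasko \cite{BJ} have interpreted Rump's question in terms of automorphisms of magmas and have proposed a more general conjecture.

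Dietzel's theorem implies that $\tau$ is additive when $|A|$ is prime. For other orders, it shows that a quasi-linear cycle set is built by successive extensions. It does not say which extensions exist or how many steps can be needed. This leaves two natural problems: to list the quasi-linear cycle sets on a given group, and to find their levels.

Here we solve the first problem for all groups of square-free order and the second for all finite abelian groups. Theorem~\ref{classification} describes the quasi-linear cycle sets of square-free order $n$ in terms of partial orders on the prime divisors of $n$, and Theorem~\ref{count} counts them. Theorem~\ref{levels} shows that the levels occurring on a group of order $n>1$ are exactly $1,\dots,\Omega(n)$, where $\Omega(n)$ is the number of prime factors of $n$ with multiplicity, except that the last value is missing when $n=2^k\geq4$. The only substantial result that we use without proof is Dietzel's theorem. We do not classify quasi-linear cycle sets of arbitrary order, and we do not settle the conjecture of Byott and Jasko.

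Section~\ref{prelim} collects the facts that we need about quasi-linear cycle sets. In Section~\ref{defectsec} we rewrite identity \eqref{cycle} as a three-term relation and solve this relation for coprime extensions. Section~\ref{sqfree} contains the classification and the enumeration. Multipermutation levels are treated in Section~\ref{levelsec}.

\section{Preliminaries}\label{prelim}

\subsection{Quasi-linear cycle sets}
A \textit{$\tau$-group} is an abelian group $A$ together with a permutation $\tau$ of $A$ such that $\tau(0)=0$. We give it the operation $x\cdot y=\tau(y-x)-\tau(-x)$. The left multiplications $\sigma_x:y\mapsto x\cdot y$ are bijective, and
$$0\cdot y=\tau(y),\qquad x\cdot0=0.$$
If \eqref{cycle} holds, then $(A,\tau)$ is a \textit{quasi-linear cycle set}, and we also say that $\tau$ is quasi-linear. An \textit{isomorphism} of quasi-linear cycle sets is a group isomorphism that intertwines the two permutations.

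The following criterion is the starting point of \cite{BJ}. We include a proof for completeness.

\begin{lemma}\label{criterion}
A $\tau$-group is a quasi-linear cycle set if and only if $\tau(x\cdot y)=\tau(x)\cdot\tau(y)$ for all $x,y$.
\end{lemma}

\begin{proof}
If \eqref{cycle} holds, then $\tau(x)\cdot\tau(y)=(0\cdot x)\cdot(0\cdot y)=(x\cdot0)\cdot(x\cdot y)=\tau(x\cdot y)$.

Conversely, fix $x$ and $y$ and regard the two sides of \eqref{cycle} as functions of $z$. Up to additive constants, they are
$$\tau\big(\tau(z-x)-\tau(y-x)\big)\qquad\text{and}\qquad\tau\big(\tau(z-y)-\tau(x-y)\big).$$
The first function differs from $\tau(y-x)\cdot\tau(z-x)$ by a constant, and the second equals $\tau\big((y-x)\cdot(z-x)\big)$. Thus the hypothesis implies that the two sides of \eqref{cycle} differ by a constant. Both vanish at $z=0$, so they are equal.
\end{proof}

\subsection{The socle and the retraction}
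The \textit{retraction} $\Ret(X)$ of a finite cycle set $X$ is its quotient by the relation $\sigma_x=\sigma_{x'}$. The \textit{multipermutation level} of $X$, or simply its \textit{level}, is the least $m$ such that $\Ret^m(X)$ has one element.

The \textit{socle} of a $\tau$-group is
$$\Soc(A)=\{s\in A\,:\,\tau(y+s)=\tau(y)+\tau(s)\text{ for all }y\in A\}.$$
Equivalently, $s\in\Soc(A)$ if and only if $\tau(y+s)-\tau(y)$ does not depend on $y$. In particular, the socle is a subgroup. The next facts are due to Rump \cite{Rump16}.

\begin{lemma}\label{socle}
Let $(A,\tau)$ be a finite quasi-linear cycle set.
\begin{enumerate}
\item[(i)] $\sigma_x=\sigma_{x'}$ if and only if $x-x'\in\Soc(A)$.
\item[(ii)] $\tau$ restricts to an automorphism of the group $\Soc(A)$.
\item[(iii)] If $B\leq\Soc(A)$ and $\tau(B)=B$, then $\tau$ induces a quasi-linear permutation of $A/B$. For $B=\Soc(A)$, the resulting cycle set is $\Ret(A)$.
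\end{enumerate}
\end{lemma}

\begin{proof}
The equality $\sigma_x=\sigma_{x'}$ means that $\tau(y-x)-\tau(y-x')$ does not depend on $y$, which gives (i). By Lemma~\ref{criterion}, $\tau$ is an automorphism of the cycle set. It fixes $0$, so it preserves $\{x:\sigma_x=\sigma_0\}=\Soc(A)$, and it is additive on this subgroup by definition. This proves (ii). In (iii) we have $\tau(y+B)=\tau(y)+B$, so both $\tau$ and identity \eqref{cycle} pass to $A/B$. The last assertion follows from (i).
\end{proof}

\begin{theorem}[Dietzel \cite{Die}]\label{dietzel}
If $(A,\tau)$ is a finite quasi-linear cycle set and $A\neq0$, then $\Soc(A)\neq0$.
\end{theorem}

\section{The defect of a function}\label{defectsec}

\subsection{Definition and examples}
Let $(A,\tau)$ be a $\tau$-group, let $B$ be an abelian group and let $\beta\in\Aut(B)$. The \textit{defect} of a function $F:A\to B$ with respect to $\beta$ is
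$$\omega_F(u,v)=F\big(\tau(v)-\tau(u)\big)-\beta F(v-u),\qquad u,v\in A.$$
We will be concerned with the relation
\begin{equation}\label{threeterm}
\omega_F(-x,y-x)=\omega_F(x,y)-\omega_F(x,0)\qquad\text{for all }x,y\in A.
\end{equation}

\begin{lemma}\label{defect}
Let $(A,\tau)$ be a $\tau$-group, let $\alpha\in\Aut(A)$ and put $f=\tau-\alpha$. Then $\tau$ is quasi-linear if and only if the defect of $f$ with respect to $\alpha$ satisfies \eqref{threeterm}. In particular, $\tau$ is quasi-linear if $\omega_f=0$.
\end{lemma}

\begin{proof}
We have $x\cdot y=\alpha y+f(y-x)-f(-x)$ and $f(x\cdot y)=\alpha f(y)+\omega_f(-x,y-x)$. Put
$$w=\alpha^2y+\alpha f(y)+\alpha f(y-x)-\alpha f(-x).$$
Then
\begin{align*}
\tau(x\cdot y)&=\alpha(x\cdot y)+f(x\cdot y)=w+\omega_f(-x,y-x),\\
\tau(x)\cdot\tau(y)&=\alpha\tau(y)+f\big(\tau(y)-\tau(x)\big)-f\big(\tau(0)-\tau(x)\big)=w+\omega_f(x,y)-\omega_f(x,0).
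\end{align*}
The statement now follows from Lemma~\ref{criterion}.
\end{proof}

\begin{example}\label{chain}
Let $A=H_0>H_1>\dots>H_m=0$ be a strictly descending chain of subgroups. For $0\leq i<m$, call $H_i\setminus H_{i+1}$ the $i$-th \textit{layer}. Choose $e_i$ in the $i$-th layer for $1\leq i<m$, and put $e_m=0$. Define
$$f(0)=0,\qquad f(y)=e_{i+1}\quad\text{for $y$ in the $i$-th layer},\qquad\tau(y)=y+f(y).$$
Then $\tau$ permutes each layer.

If $u$ and $v$ lie in the same layer, then $\tau(v)-\tau(u)=v-u$. If one of them lies in the $i$-th layer and the other in $H_{i+1}$, then $v-u$ lies in the $i$-th layer and $f(v)-f(u)\in H_{i+1}$, so $\tau(v)-\tau(u)$ also lies in the $i$-th layer. Hence $f$ has zero defect with respect to the identity, and $\tau$ is quasi-linear.
\end{example}

\subsection{Coprime extensions}
For groups of coprime orders, relation \eqref{threeterm} forces the defect to vanish. Note that the next proposition does not assume $F(0)=0$.

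\begin{proposition}\label{coprime}
Let $(C,\tau)$ be a finite quasi-linear cycle set, let $B$ be a finite abelian group of order prime to $|C|$, and let $\beta\in\Aut(B)$. If the defect of $F:C\to B$ satisfies \eqref{threeterm}, then $\omega_F=0$.
\end{proposition}

\begin{proof}
We use induction on $|C|$ and write $\omega=\omega_F$. If $C=0$, then \eqref{threeterm} says that $\omega(0,0)=0$. Let $C\neq0$, so that $S=\Soc(C)\neq0$ by Theorem~\ref{dietzel}. For $s\in S$, the definition of the socle gives
\begin{equation}\label{shift}
\omega(u+s,v+s)=\omega(u,v).
\end{equation}
Replacing $(x,y)$ by $(x+s,y+s)$ in \eqref{threeterm} and applying \eqref{shift} on both sides, we obtain
$$\omega(-x,y-x+s)=\omega(x,y)-\omega(x+s,0).$$
Subtracting \eqref{threeterm} gives
$$\omega(-x,y-x+s)-\omega(-x,y-x)=\omega(x,0)-\omega(x+s,0).$$
The right-hand side does not depend on $y$, while the sum of the left-hand side over all $y\in C$ is zero. Multiplication by $|C|$ is invertible on $B$, so both sides vanish. Thus $\omega(u,v+s)=\omega(u,v)$. Together with \eqref{shift}, this shows that $\omega(u,v)$ depends only on the cosets $u+S$ and $v+S$.

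Define $\overline F:C/S\to B$ by $\overline F(y+S)=|S|^{-1}\sum_{s\in S}F(y+s)$. Since $\tau(v+s)=\tau(v)+\tau(s)$ and $\tau$ permutes $S$, we have
$$\omega_{\overline F}(u+S,v+S)=|S|^{-1}\sum_{s\in S}\omega(u,v+s)=\omega(u,v).$$
Therefore $\omega_{\overline F}$ satisfies \eqref{threeterm} on the quasi-linear cycle set $C/S$. It vanishes by induction, and hence so does $\omega$.
\end{proof}

\begin{corollary}\label{extension}
Let $(C,\bar\tau)$ be a finite quasi-linear cycle set, let $B$ be a finite abelian group of order prime to $|C|$, and let $\beta\in\Aut(B)$. For a function $F:C\to B$ with $F(0)=0$, the following are equivalent.
\begin{enumerate}
\item[(i)] The permutation $\tau(c,b)=(\bar\tau(c),\beta b+F(c))$ of $C\times B$ is quasi-linear.
\item[(ii)] $F\big(\bar\tau(v)-\bar\tau(u)\big)=\beta F(v-u)$ for all $u,v\in C$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{defect} with $\alpha=(\mathrm{id}_C,\beta)$. The $C$-component of the defect satisfies \eqref{threeterm} because $\bar\tau$ is quasi-linear. The $B$-component is $\omega_F$. So (i) holds if and only if $\omega_F$ satisfies \eqref{threeterm}, and by Proposition~\ref{coprime} this is equivalent to (ii).
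\end{proof}

\section{Square-free order}\label{sqfree}

Throughout this section, $n$ is a square-free positive integer and $P$ is the set of its prime divisors. The only abelian group of order $n$ is
$$A=\Z/n\Z=\bigoplus_{p\in P}A_p,\qquad|A_p|=p,$$
and we identify $\Aut(A)$ with the group $U_n$ of units modulo $n$. The components of $y\in A$ and of a function $f:A\to A$ are denoted by $y_p$ and $f_p$. The \textit{support} of $y$ is $\{p\in P:y_p\neq0\}$. A function $F$ on $A$ \textit{depends on} $q\in P$ if $F(y+b)\neq F(y)$ for some $y\in A$ and $b\in A_q$.

\subsection{A construction from partial orders}
Let $\prec$ be a strict partial order on $P$. A subset $D\subseteq P$ is a \textit{down-set} if $r\prec q\in D$ implies $r\in D$. We say that $q$ is \textit{hidden in} $y\in A$ if $y_r\neq0$ for some $r\prec q$. Let $\mu(y)$ be the element obtained from $y$ by replacing all components at hidden primes with $0$.

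The partition of $A$ into the fibres of $\mu$ is a known one: it is the partition into suborbits of the generalized wreath product of the groups $A_p$, in the sense of Bailey, Praeger, Rowley and Speed \cite{BPRS}. We need only the following elementary properties.

\begin{lemma}\label{mu}
\begin{enumerate}
\item[(i)] If every prime in the support of $y'-y$ is hidden in $y$, then $y$ and $y'$ have the same hidden primes, and $\mu(y)=\mu(y')$.
\item[(ii)] The map $\mu$ is idempotent, and its image consists of the elements whose support is an antichain. It commutes with $U_n$ and with the projection onto $\bigoplus_{q\in D}A_q$ for every down-set $D$.
\item[(iii)] If a function $F$ on $A$ satisfies $F=F\circ\mu$, then the primes on which $F$ depends form a down-set.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the set of minimal elements of the support of $y$. The primes hidden in $y$ are those strictly above an element of $E$, and $\mu(y)=\sum_{q\in E}y_q$. In (i), the element $y'$ agrees with $y$ on $E$, and the rest of its support lies strictly above elements of $E$. So $E$ is also the set of minimal elements of the support of $y'$. This proves (i).

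The same description of $\mu$ gives (ii), since units preserve supports, and whether a prime of $D$ is hidden is decided by the components in $D$.

For (iii), let $r\prec q$ and suppose that $F$ does not depend on $r$. When comparing $F(y+b)$ with $F(y)$ for $b\in A_q$, we may then assume that $y_r\neq0$. Now $q$ is hidden in $y$, so $F(y+b)=F(y)$ by (i). Thus $F$ does not depend on $q$.
\end{proof}

An \textit{admissible triple} $(\prec,\alpha,f)$ consists of a strict partial order $\prec$ on $P$, a unit $\alpha\in U_n$ and a function $f:A\to A$ such that
\begin{enumerate}
\item[(A1)] $f(0)=0$ and $f=f\circ\mu$,
\item[(A2)] $f_p$ depends on $q$ if and only if $q\prec p$, and
\item[(A3)] $f(\alpha y)=\alpha f(y)$ for all $y\in A$.
\end{enumerate}

\begin{proposition}\label{construction}
If $(\prec,\alpha,f)$ is an admissible triple, then $\tau=\alpha+f$ is a permutation of $A$, and
\begin{equation}\label{isometry}
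\mu\big(\tau(v)-\tau(u)\big)=\mu\big(\alpha(v-u)\big)\qquad\text{for all }u,v\in A.
\end{equation}
Consequently $f$ has zero defect with respect to $\alpha$, and $\tau$ is quasi-linear.
\end{proposition}

\begin{proof}
We have $\tau(y)_p=\alpha y_p+f_p(y)$, and $f_p(y)$ is determined by the components $y_q$ with $q\prec p$. So $y$ can be recovered from $\tau(y)$ one component at a time, and $\tau$ is a permutation.

Put $y=v-u$. If $q$ is not hidden in $y$, then $u$ and $v$ agree at all primes below $q$, and so $f_q(u)=f_q(v)$ by (A2). Hence
$$\tau(v)-\tau(u)-\alpha y=f(v)-f(u)$$
is supported on primes hidden in $\alpha y$. Lemma~\ref{mu}(i) gives \eqref{isometry}. By (A1) and (A3) we conclude that $f(\tau(v)-\tau(u))=f(\alpha y)=\alpha f(y)$, and Lemma~\ref{defect} applies.
\end{proof}

\begin{example}
In the last two examples below we take $\alpha=1$, and all the functions $g$, $h$, $k$ vanish at $0$.
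\begin{itemize}
\item If no two primes are comparable, then $f=0$, and we obtain the automorphisms of $A$.
\item If $P=\{q,p\}$ with $q\prec p$, then $\tau(y_q,y_p)=(y_q,\,y_p+g(y_q))$ for an arbitrary non-zero function $g:A_q\to A_p$.
\item If $P=\{r,q,p\}$ with $r\prec q\prec p$, then
$$\tau(y_r,y_q,y_p)=\begin{cases}(y_r,\;y_q+g(y_r),\;y_p+h(y_r))&\text{if }y_r\neq0,\\(0,\;y_q,\;y_p+k(y_q))&\text{if }y_r=0,\end{cases}$$
where $g$ and $k$ are non-zero and $h$ is arbitrary.
\end{itemize}
\end{example}

\subsection{The classification}
To show that there are no further examples, we determine the functions of zero defect on the cycle sets just constructed.

\begin{lemma}\label{invariants}
Let $(\prec,\alpha,f)$ be an admissible triple and let $\tau=\alpha+f$. Let $B$ be an abelian group and $\beta\in\Aut(B)$. If $F:A\to B$ has zero defect with respect to $\beta$, then $F=F\circ\mu$ and $F(\alpha y)=\beta F(y)$ for all $y\in A$.
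\end{lemma}

\begin{proof}
Put $e=\alpha^{-1}f$. Since $\omega_f(0,y)=0$, we have $f(\tau(y))=\alpha f(y)$. Induction on $m$ then gives
$$\tau^m(y)=\alpha^m\big(y+m\,e(y)\big).$$
Fix $q\in P$ and choose $m\geq1$ with $m\equiv1\pmod q$ and $m\equiv0\pmod{n/q}$. Then $\tau^m(y)=\alpha^m(y+e_q(y))$. Iterating the hypothesis on $F$, we find that $F(\tau^m(u+y)-\tau^m(u))=\beta^mF(y)$, that is,
\begin{equation}\label{isolate}
F\big(\alpha^m(y+\delta_y(u))\big)=\beta^mF(y),\qquad\text{where }\delta_y(u)=e_q(u+y)-e_q(u)\in A_q.
\end{equation}
As $e_q$ does not depend on $q$, the function $\delta_y$ depends only on the coset $y+A_q$.

Suppose that $q$ is hidden in $y$, say $y_r\neq0$ with $r\prec q$. We claim that $\delta_y$ is not constant. If it had the constant value $c$, then $e_q(u+jy)=e_q(u)+jc$ for all $u$ and all $j\geq0$. For $j=n/q$ we have $jy\in A_q$, so $(n/q)c=0$ and therefore $c=0$. The multiples of $y$ include $A_r$, so $e_q$ would not depend on $r$. This contradicts (A2) and proves the claim.

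Choose $u,u'$ such that $b=\delta_y(u)-\delta_y(u')\neq0$. The right-hand side of \eqref{isolate} is independent of $u$. Applying \eqref{isolate} to every element of $y+A_q$, we obtain
$$F(\alpha^m(z+b))=F(\alpha^mz)\qquad\text{for all }z\in y+A_q.$$
Since $b$ generates $A_q$, the function $F$ is constant on $\alpha^my+A_q$. Multiplication by $\alpha^m$ is a bijection that preserves supports, so $F$ is constant on $y+A_q$ whenever $q$ is hidden in $y$.

By Lemma~\ref{mu}(i), we can now replace the hidden components of $y$ with $0$, one at a time, without changing the value of $F$. Thus $F=F\circ\mu$. Finally, \eqref{isometry} with $u=0$ gives $\beta F(y)=F(\tau(y))=F(\alpha y)$.
\end{proof}

\begin{theorem}\label{classification}
Let $n$ be square-free. The map $(\prec,\alpha,f)\mapsto\alpha+f$ is a bijection from the set of admissible triples onto the set of quasi-linear permutations of $\Z/n\Z$.

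Two admissible triples $(\prec,\alpha,f)$ and $(\prec',\alpha',f')$ give isomorphic quasi-linear cycle sets if and only if $\prec$ and $\prec'$ coincide, $\alpha=\alpha'$, and there is $\lambda\in U_n$ such that $f'(\lambda y)=\lambda f(y)$ for all $y$.
\end{theorem}

\begin{proof}
The map is well defined by Proposition~\ref{construction}. For $b\in A_p$ we have $f_p(b)=f_p(0)=0$, and so
\begin{equation}\label{alpha}
\tau(b)_p=\alpha b.
\end{equation}
Thus $\tau$ determines $\alpha$. It then determines $f=\tau-\alpha$, and by (A2) it determines $\prec$. Hence the map is injective.

We prove surjectivity by induction on $|P|$, the case $n=1$ being clear. Let $n>1$ and let $\tau$ be quasi-linear. By Theorem~\ref{dietzel}, the socle contains $A_p$ for some $p\in P$. By Lemma~\ref{socle}(ii), $\tau$ restricts to an automorphism of the cyclic group $\Soc(A)$, and hence to an automorphism $\beta$ of $A_p$. Put $C=\bigoplus_{q\neq p}A_q$. Then
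$$\tau(c+b)=\bar\tau(c)+F(c)+\beta b\qquad(c\in C,\ b\in A_p),$$
where $F:C\to A_p$ vanishes at $0$ and $\bar\tau$ is a quasi-linear permutation of $C\cong A/A_p$ by Lemma~\ref{socle}(iii).

By induction, $\bar\tau=\bar\alpha+\bar f$ for an admissible triple $(\prec,\bar\alpha,\bar f)$ on $C$. Let $\bar\mu$ be the corresponding map on $C$. Corollary~\ref{extension} shows that $F$ has zero defect with respect to $\beta$. Therefore, by Lemma~\ref{invariants},
$$F=F\circ\bar\mu,\qquad F(\bar\alpha c)=\beta F(c).$$
The set $D$ of primes on which $F$ depends is a down-set by Lemma~\ref{mu}(iii). So we obtain a partial order on $P$ by adjoining $p$ as a maximal element lying above exactly the primes of $D$. Define
$$\alpha(c+b)=\bar\alpha c+\beta b,\qquad f(c+b)=\bar f(c)+F(c).$$
Conditions (A2) and (A3) hold by construction. The $C$-component of $\mu(c+b)$ is $\bar\mu(c)$, which gives (A1). Since $\tau=\alpha+f$, the induction is complete.

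For the last statement, conjugation by $\lambda\in U_n$ takes $\alpha+f$ to $\alpha+\lambda f\lambda^{-1}$. The triple $(\prec,\alpha,\lambda f\lambda^{-1})$ is admissible by Lemma~\ref{mu}(ii), so the claim follows from injectivity.
\end{proof}

\subsection{Enumeration}
Fix a subgroup $U\leq U_n$ and a partial order $\prec$ on $P$. For $E\subseteq P$, let $n_E$ be the product of the primes in $E$, and let $U_E$ be the image of $U$ modulo $n_E$. For $p\in P$ and a down-set $D$, put
$$d(U,p,D)=\sum_E\frac{\varphi(n_E)}{|U_E|}.$$
Here $\varphi$ is Euler's function, and the sum runs over the non-empty antichains $E\subseteq D$ such that every element of $U$ congruent to $1$ modulo $n_E$ is also congruent to $1$ modulo $p$. Write $D_p=\{q\in P:q\prec p\}$, and let $\max D_p$ be the set of maximal elements of $D_p$. Summing over all partial orders on $P$, define
\begin{equation}\label{NU}
N(U)=\sum_{\prec}\ \prod_{p\in P}\ \sum_{M\subseteq\max D_p}(-1)^{|M|}\,p^{\,d(U,\,p,\,D_p\setminus M)}.
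\end{equation}

\begin{theorem}\label{count}
Let $n$ be square-free. The number of quasi-linear permutations of $\Z/n\Z$ and the number of isomorphism classes of quasi-linear cycle sets of order $n$ are, respectively,
$$\sum_{\alpha\in U_n}N(\langle\alpha\rangle)\qquad\text{and}\qquad\frac1{\varphi(n)}\sum_{\alpha,\lambda\in U_n}N(\langle\alpha,\lambda\rangle).$$
\end{theorem}

\begin{proof}
We show that $N(U)$ counts the pairs $(\prec,f)$ such that (A1) and (A2) hold and $f$ commutes with $U$. Once $\prec$ is fixed, the components $f_p$ can be chosen independently.

For a down-set $D$, let $V(D)$ be the $\mathbb F_p$-space of functions $F:A\to A_p$ that vanish at $0$, commute with $U$, satisfy $F=F\circ\mu$, and depend on no prime outside $D$. By Lemma~\ref{mu}(ii), restriction identifies $V(D)$ with the space of all $U$-equivariant $A_p$-valued functions on the set of elements whose support is a non-empty antichain in $D$.

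There are $\varphi(n_E)$ elements with support $E$. Each has as its stabilizer the kernel of $U\to U_E$, so they form $\varphi(n_E)/|U_E|$ orbits. An orbit contributes one dimension if this kernel acts trivially on $A_p$, and none otherwise. Hence $\dim V(D)=d(U,p,D)$.

By Lemma~\ref{mu}(iii), a function in $V(D_p)$ depends on every prime of $D_p$ if and only if it depends on every prime of $\max D_p$. For $M\subseteq\max D_p$, the functions in $V(D_p)$ that depend on no prime of $M$ form $V(D_p\setminus M)$. Inclusion--exclusion now gives the inner sum in \eqref{NU}, and the interpretation of $N(U)$ follows.

The first formula is then immediate from Theorem~\ref{classification}. Conjugation by $\lambda$ fixes $\alpha+f$ exactly when $f$ commutes with $\lambda$, so the orbit-counting lemma gives the second.
\end{proof}

\begin{example}
For $n=pq$ there are three partial orders. Writing $o_p$ and $o_q$ for the orders of $\alpha$ modulo $p$ and $q$, we find that the number of quasi-linear permutations is
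$$(p-1)(q-1)+\sum_{\alpha\,:\,o_p\mid o_q}\big(p^{(q-1)/o_q}-1\big)+\sum_{\alpha\,:\,o_q\mid o_p}\big(q^{(p-1)/o_p}-1\big).$$
For $n=6$, $10$ and $15$, there are $8$, $28$ and $144$ quasi-linear permutations. They fall into $6$, $14$ and $36$ isomorphism classes, respectively.
\end{example}

\section{The multipermutation level}\label{levelsec}

\subsection{Square-free order}
The \textit{height} of a finite partially ordered set is the largest number of elements in a chain.

\begin{proposition}\label{height}
Let $(\prec,\alpha,f)$ be an admissible triple and let $\tau=\alpha+f$. Then $\Soc(A)$ is the sum of the groups $A_p$ with $p$ maximal in $(P,\prec)$, and the level of $(A,\tau)$ is the height of $(P,\prec)$.
\end{proposition}

\begin{proof}
Every subgroup of $A$ is a sum of some of the $A_p$. By (A2), the prime $p$ is maximal if and only if $f$ does not depend on $p$. In that case $\tau(y+b)=\tau(y)+\alpha b$ for $b\in A_p$, so $A_p\leq\Soc(A)$.

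Conversely, if $A_p\leq\Soc(A)$, then $\tau(A_p)=A_p$ by Lemma~\ref{socle}(ii). Hence $\tau(b)=\alpha b$ for $b\in A_p$ by \eqref{alpha}, and $f(y+b)=f(y)$. This proves the first statement.

It follows that the retraction is given by the admissible triple obtained by deleting the maximal primes. Each such deletion lowers the height by one.
\end{proof}

Thus the formulas of Theorem~\ref{count} count the cycle sets of a prescribed level $m$ if the sum in \eqref{NU} is restricted to the partial orders of height $m$.

\subsection{Arbitrary finite abelian groups}
We now drop the assumption that $|A|$ is square-free and return to Example~\ref{chain}.

\begin{lemma}\label{chainlevel}
If $A$ is finite and $|A/H_1|>2$, then the cycle set of Example~\ref{chain} has level $m$.
\end{lemma}

\begin{proof}
For $m=1$ we have $\tau=\mathrm{id}$, and the level is $1$. Let $m\geq2$. An element $s$ lies in the socle if and only if
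\begin{equation}\label{fsocle}
f(y+s)=f(y)+f(s)\qquad\text{for all }y\in A.
\end{equation}
This holds for $s\in H_{m-1}$, because $f$ vanishes on $H_{m-1}$ and is constant on its cosets.

Now let $s\notin H_{m-1}$, so that $f(s)\neq0$. Since $|A/H_1|>2$, there is $y\in A$ such that neither $y$ nor $y+s$ lies in $H_1$. Then $f(y+s)=f(y)=e_1$, and \eqref{fsocle} fails. Hence $\Soc(A)=H_{m-1}$.

The retraction is the cycle set of Example~\ref{chain} for the chain of subgroups $H_i/H_{m-1}$, which has length $m-1$. The result follows by induction.
\end{proof}

\begin{theorem}\label{levels}
Let $A$ be a finite abelian group of order $n>1$, and put
$$\ell(n)=\begin{cases}\Omega(n)-1&\text{if }n=2^k\text{ with }k\geq2,\\ \Omega(n)&\text{otherwise.}\end{cases}$$
Then $A$ carries a quasi-linear cycle set of level $m$ if and only if $1\leq m\leq\ell(n)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{dietzel} and Lemma~\ref{socle}, each retraction removes at least one prime factor from the order. So the level is at most $\Omega(n)$.

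Suppose that $n=2^k$ with $k\geq2$ and that the level is $k$. Then some iterated retraction $C$ has order $4$ and socle $S=\{0,s\}$. Its permutation fixes $0$ and $s$, and it either fixes or exchanges the other two elements. Thus it is either the identity or the map $y\mapsto y+\chi(y)$, where $\chi:C\to S$ is the homomorphism with kernel $S$. Both maps are additive, so $\Soc(C)=C$, a contradiction. This proves the upper bound.

The identity permutation gives level $1$. Let $2\leq m\leq\ell(n)$. Choose $H_1\leq A$ of odd prime index if $n$ is not a power of $2$, and of index $4$ otherwise. In both cases $\Omega(|H_1|)=\ell(n)-1\geq m-1$. Hence there is a strictly descending chain $H_1>\dots>H_m=0$, and Lemma~\ref{chainlevel} provides a quasi-linear cycle set of level $m$ on $A$.
\end{proof}

In particular, the set of possible levels depends only on the order of $A$. All the cycle sets constructed above have the form $\tau=\alpha+f$, where $\alpha$ is additive and $f$ has zero defect with respect to $\alpha$. Theorem~\ref{classification} shows that this form is forced when $|A|$ is square-free. The averaging in Proposition~\ref{coprime} is not available when a prime divides the orders of two different socle factors, and we end with the question that this leaves.

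\begin{question}
For which finite abelian groups $A$ does every quasi-linear permutation have the form $\alpha+f$ with $\alpha\in\Aut(A)$ and $\omega_f=0$? Is this true for all cyclic groups of odd order?
\end{question}

\end{document}
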